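# Hunter profiles of low index and the sharp threshold γ = 6/5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sandine constructed Hunter-type self-similar implosions of the gravitational Euler–Poisson system for $1\le\gamma<6/5$ and all sufficiently large indices. We construct them for every odd index in this whole range, including the first Hunter profile. For $\gamma$ equal or close to $1$ we construct them for every index. As $\gamma\uparrow6/5$, the threshold for even indices has order exactly $(6-5\gamma)^{-1}$. For $6/5\le\gamma<4/3$ there are no Hunter profiles.

## 1. Introduction

Consider radial solutions of the Euler–Poisson system with polytropic index $1\le\gamma<4/3$, density $(-t)^{-2}\rho(y)$ and velocity $(-t)^{1-\gamma}u(y)$, where $y=r/(-t)^{2-\gamma}$. Put
$$\varepsilon=\gamma-1,\qquad a=2-\gamma,\qquad b=4-3\gamma,\qquad \delta=6-5\gamma .$$
With $v=u+ay$ and $M=4\pi\int_0^y\rho z^2dz$, the equations are
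$$(y^2\rho v)'=by^2\rho,\qquad vu'+\varepsilon u+\gamma\rho^{\varepsilon-1}\rho'+M/y^2=0. \tag{1}$$

A *profile* is a $C^1$ solution on $[0,\infty)$ with $\rho>0$ and $u(0)=0$. A *sonic point* is a point where $v^2=\gamma\rho^\varepsilon$. The singular *far-field solution* is $u=0$, $\rho_f=(\gamma b/2\pi a^2)^{1/a}y^{-2/a}$. We write $M_f$ for its mass and $y_f$ for its sonic point.

**Definition.** A *Hunter profile of index* $i\ge1$ is a real-analytic profile with exactly one sonic point $y_*$, such that $\rho-\rho_f$ has exactly $i+1$ zeros, and $\rho=O(y^{-2/a})$, $u=O(y^{-\varepsilon/a})$ at infinity.

### Previous results

Hunter [6] found these profiles numerically for $\gamma=1$. Numerical evidence identifies the first one as the critical solution of Newtonian collapse [8]. The Larson–Penston and Yahil profiles, which have $u<0$, were constructed in [3] for $\gamma=1$ and in [4] for $1<\gamma<4/3$. The former is radially stable [5].

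The best existence results I know for Hunter profiles are Sandine's. They exist for $i\ge i_0(\gamma)$, with $i_0$ large and unspecified, when $\gamma=1$ [9] and when $1<\gamma<6/5$ [10, Theorem 1.1]. The paper [10] leaves open both small indices (in particular $i=1$, even for $\gamma=1$) and the range $6/5\le\gamma<4/3$.

### The new result

**Theorem.** There are absolute constants $\gamma_0\in(1,6/5)$ and $c_0,C_0>0$ with the following properties.

**(a)** If $1\le\gamma<6/5$, there is a Hunter profile of every odd index $i\ge1$.

**(b)** There is a Hunter profile of even index $i\geq2$ if $1\le\gamma\le\gamma_0$, and also if $1\le\gamma<6/5$ and $i\ge C_0/(6-5\gamma)$.

**(c)** If $1\le\gamma<6/5$, there is no Hunter profile of even index $2\le i\le c_0/(6-5\gamma)$.

**(d)** If $6/5\le\gamma<4/3$, every profile has $u<0$ on $(0,\infty)$, and $\rho-\rho_f$ has exactly one zero. In particular there is no Hunter profile.

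The profiles in (a) and (b) have $\rho'<0$ on $(0,\infty)$, and $u$ has exactly $i$ positive zeros. They satisfy $y_*<2y_f$ and lie on the Larson–Penston–Hunter branch of [4] at $y_*$.

The theorem therefore contains the existence theorems of [9, 10] and gives every isothermal index. By (c), the natural guess that $i_0=1$ for all $\gamma<6/5$ is false. I do not compute $\gamma_0,c_0,C_0$, and make no claim about uniqueness or stability.

The proof shoots from the centre and uses an exact Lyapunov function. That function extends the classical energy integral of self-similar flow [11], which exists here at $\gamma=6/5$. Shooting with a Lyapunov function and an oscillation count was used for wave equations in [1]. The variables $U,V$ below are Milne's [2], and the saddle/node picture of sonic points goes back to [12]. All decimal inequalities below are evaluations of elementary functions. No differential equation is integrated numerically.

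## 2. An autonomous system

A dot denotes $d/ds$, where $s=\log y$. By (1), $M=4\pi y^2\rho v/b$, so $v>0$. Define
$$\theta=\frac{ay}{v},\quad U=\frac ba\theta=\frac{4\pi y^3\rho}{M},\quad \sigma=\frac{v^2}{\gamma\rho^\varepsilon},\quad V=\frac{M}{\gamma y\rho^\varepsilon},\quad \psi=-\frac{\dot\rho}{\rho},$$
$$w=3-U-\psi,\qquad \lambda=2-2w+\varepsilon\psi,\qquad W(\theta)=2+\frac\varepsilon a(\theta+\theta^2).$$
Then (1) becomes
$$\dot\theta=\theta w,\quad \dot\sigma=\sigma\lambda,\quad \dot V=V(U-1+\varepsilon\psi),\quad (1-\sigma)\psi=V-\sigma W. \tag{2}$$

We also use
$$\xi=(M/M_f)^{a/b},\quad p=\rho/\rho_f,\quad n=\frac{2\pi\rho}b=\frac{aV}{2\sigma\theta},\quad m=\frac n\theta,\quad N(\theta)=\frac{aW}{2\theta}.$$
These satisfy
$$\dot\xi=\xi(\theta-1),\quad \dot m=m(U-3),\quad V=\tfrac2a\xi^b\theta^{-\varepsilon},\quad p=\theta\xi^{b/a},\quad \frac{V}{\sigma W}=\frac nN. \tag{3}$$
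The function $N(\theta)/\theta$ is strictly decreasing and equals $1$ at $\theta=1$. At a regular centre, $(\theta,V,\sigma)\to(3a/b,0,0)$ and $\xi\to0$.

*Subsonic* means $\sigma<1$. A *sonic state* has $\sigma=1$ and $V=W$. At such a state,
$$n=N(\theta),\qquad \xi^b=\tfrac a2\theta^\varepsilon W(\theta). \tag{4}$$
The last expression is nondecreasing in $\theta$ and equals $1$ at $\theta=1$.

A *zero* means a positive zero of $u$, that is, a point with $\theta=1$. By (2) and (3),
$$(1-\sigma)\dot\theta=\tfrac2a(1-\xi^b)\quad\text{at a zero}. \tag{5}$$

**Lemma 1.** Let a solution with regular centre be subsonic on $(0,y_*)$. Its zeros there are simple. The odd-numbered ones have $\xi>1$ and the even-numbered ones have $\xi<1$.

Suppose it has $Z$ zeros there and tends to a sonic state with $\theta_*\ne1$. Then $p-1$ has exactly $Z+1$ zeros in $(0,y_*]$. Neither $u$ nor $p-1$ vanishes on a supersonic interval starting at $y_*$.

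*Proof.* If $\theta=\xi=1$ at a subsonic point, uniqueness gives the far-field solution, which is not regular. So (5) proves the first assertions.

Where $p=1$, the quantity $(1-\sigma)\dot p=\frac2a(1-1/\theta)+\sigma(W-\frac2a)$ has the sign of $\theta-1$. Hence the signs of $(p-1,\theta-1)$ run cyclically through $(-,+),(+,+),(+,-),(-,-)$, starting with the first. By (4) they end at $(+,+)$ or $(-,-)$. This gives the count.

For $\sigma>1$, the sets $\{\theta>1,\xi\ge1\}$ and $\{\theta<1,\xi\le1\}$ are forward invariant by (3) and (5). ∎

## 3. The Lyapunov function and part (d)

Put $X=\xi^{3\varepsilon}$ and
$$K(\theta)=\int_1^\theta t^{\varepsilon-1}(t-1)\,dt,\qquad \Pi(\xi)=\frac2a\int_1^\xi(1-t^{-b})\,dt,$$
$$T=K(\theta)-\tfrac\sigma2\theta^\varepsilon(\theta-1)^2,\qquad H=XT+\Pi(\xi).$$

**Lemma 2.** Along every $C^1$ solution,
$$\dot H=-\frac{\delta}{a\gamma}X(\theta-1)(\theta^\gamma-1). \tag{6}$$

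*Proof.* From (2), $(1-\sigma)w=3-U-V+\sigma(\theta-1)(1+\varepsilon\theta/a)$. Therefore
$$\begin{aligned}\dot T&=\theta^\varepsilon(\theta-1)\big[(1-\sigma)w-\tfrac\sigma2(\theta-1)(2+\varepsilon(3-U))\big]\\&=\theta^\varepsilon(\theta-1)\big[3-U-V+\tfrac32\varepsilon\sigma(\theta-1)^2\big].\end{aligned}$$
Thus $\dot H=X(\theta-1)[3\varepsilon K+\theta^\varepsilon(3-U)-\frac2a]$. Since $b\gamma-3\varepsilon a=\delta$,
$$3\varepsilon K+\theta^\varepsilon(3-U)-\tfrac2a=-\tfrac{\delta}{a\gamma}(\theta^\gamma-1). \tag{7}$$
This proves (6). ∎

For $\varepsilon>0$ set $E=\frac{3a\varepsilon}2(\Pi(0)-H)$. Then $E\to0$ at a regular centre, and
$$\dot E=\frac\delta{2\gamma}(\theta^\gamma-1)\dot X,\qquad E=X\Big[\frac{3a}2\theta^\varepsilon B-\frac\delta{2\gamma}\Big], \tag{8}$$
where $B=1-\varepsilon\big(V+\theta/\gamma-\frac\sigma2(\theta-1)^2\big)$. In particular,
$$\begin{aligned}E&=X(1-3\varepsilon\xi^b)&&\text{at a zero},\\ B&=1-\varepsilon\big(\tfrac32+\tfrac{2}{a\gamma}\theta-\tfrac b{2a}\theta^2\big)&&\text{at a sonic state}.\end{aligned} \tag{9}$$

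**Proof of (d).** Here $\delta\le0$, so $E\le0$ along any profile. By (9), every zero has $\xi>1$.

At a sonic state write $E=XG(\theta)$. Then $G(0)\ge0$, $G(1)=b>0$, and
$$G'=\tfrac{3a\varepsilon}2\theta^{\varepsilon-1}\Big[1-\tfrac32\varepsilon-\tfrac2a\theta+\tfrac{(2+\varepsilon)b}{2a}\theta^2\Big].$$
The bracket is positive at $0$ and decreasing on $[0,1]$. Hence $G>0$ on $(0,1]$, and every sonic point has $\theta>1$.

Suppose there is a first zero. It has $\dot\theta\le0$, so (5) gives $\sigma<1$ and $\dot\theta<0$. The solution enters $\{\theta<1,\sigma<1\}$. It cannot leave this set through a sonic point, or, by (5), through a subsonic zero. But staying there forever gives $v>ay$ and, since $\xi$ decreases, $\rho\le C\rho_f$. Then $\sigma\to\infty$, a contradiction. So $\theta>1$, that is $u<0$, everywhere.

Before the first sonic point, $p$ can cross $1$ only upwards. From that point on, $p>1$ by (3) and (4). Finally, $p<1$ cannot hold everywhere: then $\theta<\xi^{-b/a}$ would be bounded at infinity, so $\sigma\to\infty$ and there would be a sonic point. ∎

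From now on $0\le\varepsilon\le1/5$.

## 4. Passage through the sonic point

Differentiating the last equation of (2) gives
$$(1-\sigma)\dot\psi=(1-\sigma)\psi(U-1+\varepsilon\psi)+\sigma Q(\theta,\psi), \tag{10}$$
where
$$Q=(2+\varepsilon)\psi^2-\big(8-2U+\tfrac\varepsilon a\theta\big)\psi+(3-U)\big(2-\tfrac\varepsilon a\theta^2\big).$$
Two useful identities are
$$U-1+\varepsilon\psi=b(\theta-1)-\varepsilon w,\qquad Q(\theta,3-U)=\tfrac\varepsilon a(3-U)(1-\theta)(\theta+3a). \tag{11}$$
For $\varepsilon=0$ we have $Q=2(\psi-1)(\psi+\theta-3)$.

Let $\psi_-\le\psi_+$ be the roots of $Q(\theta,\cdot)$, and $\lambda_\pm$ the corresponding values of $\lambda$. The larger root is the Larson–Penston–Hunter branch.

**Lemma 3.** For $0<\theta<3a/b$ the roots are real and $\lambda_+>0$. They are distinct unless $(\varepsilon,\theta)=(0,2)$. If $\theta\le1$, then $\psi_+\le3-U$, with equality at $\theta=1$, and $\lambda_-<0$ unless $(\varepsilon,\theta)=(0,1)$.

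*Proof.* The case $\varepsilon=0$ is explicit, so let $\varepsilon>0$. For $\theta>1$, (11) gives $Q(\theta,3-U)<0$.

For $\theta\le1$, let $\psi^0=(4-2U)/(2+\varepsilon)$ be the value where $\lambda=0$. Then $\psi^0<3-U$ and
$$Q(\theta,\psi^0)\le-4\psi^0+2(3-U)\le-\frac{4\varepsilon}{a(2+\varepsilon)}<0\le Q(\theta,3-U).$$
In both cases $\lambda_++\lambda_-=2U+\varepsilon\theta/a>0$. ∎

In the time $d\tau=ds/(1-\sigma)$, equations (2) and (10) give a polynomial system:
$$\theta_\tau=(1-\sigma)\theta w,\quad \sigma_\tau=(1-\sigma)\sigma\lambda,\quad \psi_\tau=\sigma Q+(1-\sigma)\psi(U-1+\varepsilon\psi). \tag{12}$$

**Lemma 4.** Let a subsonic solution with regular centre tend, at a finite $s_*$, to a sonic state with $\theta_*<3a/b$ and $(\varepsilon,\theta_*)\neq(0,2)$. Then $\theta_*\ne1$, and one of the following holds.

- *Slow arrival:* $\psi\to\psi_-$. This requires $\lambda_-\ge0$.
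- *Fast arrival:* $\psi\to\psi_+$. The solution then continues analytically through $s_*$, with $\dot\sigma(s_*)>0$.

*Proof.* In the variables $(\theta,V,\sigma)$ and time $\tau$, the vector field is polynomial and vanishes at sonic states. So $\tau\to\infty$, and $\psi_\tau=Q(\theta_*,\psi)+o(1)(1+\psi^2)$.

Fix $r>0$. If $\psi>\psi_++r$ at a sufficiently late time, it blows up at finite $\tau$, which is impossible. If $\psi<\psi_+-r$ at a sufficiently late time, it tends to $\psi_-$. This gives the alternative. In the slow case $\dot\sigma\to\lambda_-$, so $\lambda_-\ge0$.

In the fast case, $1-\sigma$ and $\theta-\theta_*$ decay exponentially in $\tau$. So does $z=\psi-\psi_+(\theta_*)$, because it is a bounded solution of $z_\tau=A(\tau)z+O(e^{-c\tau})$ with $A\ge c>0$.

The equilibrium $(\theta_*,1,\psi_+)$ of (12) has the eigenvalues $0$ and $Q_\psi>0$ in the invariant plane $\sigma=1$, and the transverse eigenvalue $-\lambda_+$. By the analytic stable manifold theorem, the orbits converging exponentially to it form one analytic curve, transverse to $\sigma=1$. On this curve $ds/d\sigma=1/(\sigma\lambda)$ is analytic and positive. This gives the continuation.

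Suppose $\theta_*=1$. In the fast case the curve is the far-field solution, which is not regular. In the slow case $\varepsilon=0$ and $\psi\to1$, so $\dot\theta\to1$. Just before $s_*$ we then have $\theta<1$, so $\xi>1$ and $V>2=W$. By (2), $\psi>2$, a contradiction. ∎

**Proposition 5.** A fast arrival with $\theta_*<2$ and $Z\ge1$ zeros extends to a Hunter profile of index $Z$. It has $\psi>0$ beyond $y_*$, and $y_*<2y_f$.

*Proof.* By Lemma 1, $\theta-1$ keeps its sign while the continuation is supersonic.

*Case $\theta_*<1$.* Both $\xi$ and $m$ decrease. If $\theta\ge\theta_*$, then $V/W\le(\xi/\xi_*)^b$ by (4). If $\theta\le\theta_*$, then $V/(\sigma W)\le m/m_*$ by (3). Thus $V/(\sigma W)<1$ after $s_*$, uniformly away from $s_*$. So
$$\frac{c\sigma}{\sigma-1}\le\psi\le\frac{W\sigma}{\sigma-1}$$
away from $s_*$. Hence $\lambda>0$ whenever $\sigma$ is near $1$. It follows that $\sigma$ stays away from $1$, $\psi$ stays bounded, and the solution is global.

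*Case $\theta_*>1$.* We have $w<0$ just after $s_*$. For $\varepsilon>0$ this follows from (11). For $\varepsilon=0$ we have $w(s_*)=0$, and l'Hôpital's rule in (10) gives $\dot w(s_*)=1-\theta_*<0$.

While $w<0$, we have $\psi>0$ and $\lambda>2$. At a first return to $w=0$, (10) and (11) would give
$$\dot w=-b(3-U)(\theta-1)+\frac{\sigma}{\sigma-1}Q(\theta,3-U)<0,$$
which is impossible. So $1<\theta<\theta_*$ and $\sigma$ increases. By (2) and (3), $V$ and $\psi$ are bounded on bounded intervals, so the solution is global.

*Asymptotics.* In both cases $\rho$ decreases and $\theta\le\max(1,\theta_*)$. Hence $1/\sigma$ and $V/\sigma=2m\theta^2/a$ decay exponentially in $s$. By (2),
$$\dot\theta/\theta=(1-\theta)(1+\varepsilon\theta/a)+O\big((1+V)/\sigma\big).$$
So $\theta\to1$ exponentially, and $\xi$ and $p$ have positive limits. The error is then $O(y^{-2/a})$, which gives $\theta-1=O(y^{-1/a})$ and $u=O(y^{-\varepsilon/a})$.

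Lemma 1 gives the index. Finally, $y_*/y_f=\theta_*N(\theta_*)^{\varepsilon/2}<2$, because $N\le\max(1,1/\theta)$ on $(0,2]$. ∎

## 5. Shooting from the centre

From now on $\varepsilon<1/5$. The equilibrium $(3a/b,0,0)$ of (2) has eigenvalues $-3,2,2$. Its unstable manifold is an analytic graph over $(V,\sigma)$, on which the linear part is $2\,\mathrm{Id}$. By Poincaré's linearization theorem, the orbits on it are
$$(V,\sigma)=\Phi(A_1y^2,A_2y^2),$$
with $\Phi$ analytic and tangent to the identity. Take $A_1=4\pi\alpha^a/(3\gamma)$ and $A_2=b^2/(9\gamma\alpha^\varepsilon)$. Setting $\rho=bn/2\pi$ and $v=ay/\theta$ gives a solution of (1) with $\rho(0)=\alpha$. It is analytic at $0$ and continuous in $\alpha$.

Let $\alpha>1/(6\pi)$. Then $n(0)>1/(3b)=N(3a/b)$, so $\psi>0$ near the centre. The *orbit of $\alpha$* is this solution on the maximal interval $(0,y_e)$ where $\sigma<1$ and $\psi>0$.

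On an orbit $\rho$ decreases. Hence $U<3$, $m$ decreases, and $v>by/3$. With $\sigma<1$, the last inequality forces $y_e<\infty$. The monotone functions $\rho$ and $M$ have limits at $y_e$. The limit of $\rho$ is positive, since $v=bM/(4\pi y^2\rho)$ is bounded. So the orbit has an endpoint $(\theta_e,V_e,\sigma_e)$, with $\theta_e<3a/b$. It is of one of three types.

- **Fold:** $\sigma_e=1$ and $V_e>W$. Here $\psi\to+\infty$.
- **Turning:** $\sigma_e<1$ and $\psi=0$.
- **Sonic:** $\sigma_e=1$ and $V_e=W$. Here $\theta_e\neq1$ by Lemma 4.

Since $\psi>0$, (3) gives
$$m=n>1\quad\text{at every zero of an orbit}. \tag{13}$$

Let $Z(\alpha)$ be the number of zeros in $(0,y_e)$. Define $I(\alpha)=Z(\alpha)+1$ if the orbit is a fold and $Z(\alpha)$ is even. Otherwise put $I(\alpha)=Z(\alpha)$.

**Lemma 6.** The functions $Z$ and $I$ are finite and lower semicontinuous. Moreover:

1. Folds and turning orbits form open sets, on which $I$ is locally constant and $\theta_e$ is continuous.
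2. $Z$ is locally constant near a sonic orbit with $\theta_e>1$.
3. $I(b/2\pi)\le1$, and $Z(\alpha)\to\infty$ as $\alpha\to\infty$.

*Proof.* At a fold, the $\tau$-field in $(\theta,V,\sigma)$ has $\sigma_\tau>0$ and $\theta_\tau<0$. So nearby orbits are folds with the same number $j$ of even-numbered zeros, and all have $I=2j+1$.

At a turning point, (10) gives $(1-\sigma)\dot\psi=\sigma(3-U)(2-\varepsilon\theta^2/a)\le0$, so $\theta_e>1$. Equality would give $\ddot\psi<0$, because $\dot\theta>0$. That contradicts $\psi>0$ just before the endpoint. So the exit is transverse, which proves 1. Finiteness and semicontinuity now follow from the simplicity of zeros.

In case 2, $m<1$ shortly before the endpoint. By (13), nearby orbits have no further zeros.

For $\alpha=b/2\pi>1/(6\pi)$ we have $n<1$, so there are no zeros. As $\alpha\to\infty$, $A_2/A_1\to0$. After translation in $s$, the solutions converge on each half-line $(-\infty,S]$ to the Lane–Emden solution, which has $\sigma=0$. Also $n\to\infty$ there, so $\psi>0$.

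For $\gamma<6/5$ the Lane–Emden solution is global and has $p\to1$ [2, 7]. So it tends to $(\theta,V)=(1,2/a)$. The characteristic polynomial there is $z^2+\frac\delta az+\frac{2b}a$. Since
$$D:=8ab-\delta^2=7-22\varepsilon-\varepsilon^2>0,$$
this point is a focus. The limit solution thus has infinitely many simple zeros. ∎

It remains to control the jumps of $I$ at sonic orbits with $\theta_e<1$. These are fast arrivals by Lemmas 3 and 4, and their $Z$ is odd.

**Lemma 7.** Let $\alpha_*$ be sonic with $\theta_e<1$, and let $r>0$. For $\alpha$ close enough to $\alpha_*$, either $Z(\alpha)=Z(\alpha_*)$, or after exactly $Z(\alpha_*)$ zeros the orbit passes within distance $r$ of $(\theta,\sigma,\psi)=(\theta_e,1,\psi_-(\theta_e))$.

*Proof.* Fix $\psi_1\in(\psi^0,\psi_+)$. At a time $s_0$ just before the end of the orbit of $\alpha_*$, nearby orbits are close to its endpoint and have $\psi>\psi_1$. Near that endpoint, $\psi\ge\psi_1$ implies $\dot\sigma\ge c(|\dot\theta|+|\dot V|)$. So while $\psi\ge\psi_1$, the state moves by only $O(1-\sigma(s_0))$.

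If this lasts until the orbit ends, there is no new zero. Otherwise the orbit comes arbitrarily close to $(\theta_e,1,\psi_1)$. It then follows, for an arbitrarily long $\tau$-time, the solution of (12) through that point. That solution tends to $(\theta_e,1,\psi_-)$. ∎

## 6. A bound on the first oscillation

Put $\hat\kappa=(5-\delta)/3$, $\hat\xi=\hat\kappa^{1/b}$ and $\hat X=\hat\xi^{3\varepsilon}$.

**Lemma 8.** From its first zero on, every orbit has $H\le\Pi(\hat\xi)$. Hence $\xi\le\hat\xi$ at all zeros. For $\varepsilon>0$ the bound on $H$ reads $E\ge\gamma\delta\hat X$.

*Proof.* For $1\le\vartheta<3a/b$ define
$$\bar U=\tfrac ba\vartheta,\qquad \kappa=\tfrac53+\tfrac\delta3\big(1-\tfrac2\vartheta\big),\qquad \bar\xi^{\,b}=\tfrac a2\vartheta^\varepsilon\kappa(3-\bar U),$$
$$L=-\frac{d\log\bar\xi^{\,b}}{d\log\vartheta}=\frac{\bar U}{3-\bar U}-\varepsilon-\frac{2\delta}{3\vartheta\kappa}.$$
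Expanding gives
$$L(\kappa-1)(3-\bar U)-b(\vartheta-1)=\frac{\delta}{3\vartheta\kappa}\Big[2(3-\bar U)-\kappa(2-\vartheta)(3a+\varepsilon\bar U)\Big]. \tag{14}$$

The bracket is nonnegative. This is clear for $\vartheta\ge2$. For $\vartheta=1+t\le2$, use
$$\kappa\le\hat\kappa(1+\tfrac{\delta t}2),\qquad 3a+\varepsilon\bar U\le\tfrac{2+\delta}a(1+\tfrac{\varepsilon t}2),\qquad \hat\kappa(2+\delta)\le4.$$
The subtracted term is then at most $\frac4a(1+\frac t2)(1-t)\le\frac4a(1-\frac{bt}2)=2(3-\bar U)$.

So $\bar\xi$ decreases from $\hat\xi$ to $0$, and has an inverse $\vartheta(\xi)$. By (14),
$$\frac{dK(\vartheta)}{d\log\xi}=-\frac{b\vartheta^\varepsilon(\vartheta-1)}L\ge\vartheta^\varepsilon(3-\bar U)-\tfrac2a\xi^b.$$
Let $\bar H=XK(\vartheta)+\Pi(\xi)$. Before the first zero $\xi$ increases, and while $\xi<\hat\xi$, (6) and (7) give
$$\frac{d(H-\bar H)}{d\log\xi}\le-\frac{\delta}{a\gamma}X(\theta^\gamma-\vartheta^\gamma).$$
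If $H>\bar H$, then $K(\theta)\ge T>K(\vartheta)$, so the right side is negative. Since $H-\bar H\to0$ at the centre, $H\le\bar H$.

If $\xi$ reaches $\hat\xi$ before the first zero, then $H\le\Pi(\hat\xi)$ at that time. Otherwise $H=\Pi(\xi)\le\Pi(\hat\xi)$ at the first zero. Monotonicity of $H$ and the identity $1-3\varepsilon\hat\kappa=\gamma\delta$ finish the proof. ∎

## 7. The index jumps by at most two

**Proposition 9.** Let $0<\varepsilon<1/5$, and let $\alpha_*$ be sonic with $\theta_e<1$. Then $I(\alpha)\le Z(\alpha_*)+2$ for $\alpha$ near $\alpha_*$.

*Proof.* Let $P$ be the endpoint and $\eta=-\log\theta_e$. Suppose the claim fails. Since $Z(\alpha_*)$ is odd, there are orbits that are arbitrarily close to $P$ at a time $s_0$ and then have three further consecutive zeros $s_1<s_2<s_3$. We have $\theta>1$ on $(s_1,s_2)$, and $\theta<1$ on $(s_0,s_1)$ and $(s_2,s_3)$.

Subscripts denote values at these times. Strict inequalities at $P$ may be assumed to hold at $s_0$. Put $R=n_1/n_2>1$. Since $N(\theta_e)<e^\eta$ and $n_3>1$,
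$$\eta>\log R+\log(n_2/n_3),\qquad \log(n_2/n_3)=\int_{s_2}^{s_3}(3-U)\,ds. \tag{15}$$

**Step 1: a lower bound for $n_2/n_3$.** Let $f=-\log\theta$. From $s_2$ to the first critical point of $f$ we have $\psi\ge3-U\ge\psi_+$, so $Q\ge0$. By (10) and (11),
$$\ddot f\ge-U\dot f+(3-U+\dot f)\big(\varepsilon\dot f-b(1-\theta)\big)\ge-\tfrac\delta a\dot f-\tfrac{2b}af.$$
Here the coefficient of $\dot f$ in the middle expression is $-\frac\delta a+\frac{2\varepsilon b}a(1-\theta)$. We also used $(3-U)(1-\theta)\le\frac2af$, which follows from $f\ge(1-\theta)+\frac12(1-\theta)^2$.

The quotient $q=f/\dot f$ runs from $0$ to $\infty$ and obeys $\dot q\le1+\frac\delta aq+\frac{2b}aq^2$. As $3-U\ge2/a$ on $[s_2,s_3]$,
$$\log\frac{n_2}{n_3}\ge\Lambda(\varepsilon):=2\int_0^\infty\frac{dt}{1+\delta t+2abt^2}=\frac4{\sqrt D}\arctan\frac{\sqrt D}{\delta}. \tag{16}$$
The function $\Lambda$ is increasing, and $\Lambda(0)>1.82$. In particular $\theta_e<1/6$.

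**Step 2: a lower bound for $R$.** On $[s_0,s_1]$, the function $3\log\xi+\log\theta-\theta$ has derivative $(1-\theta)(w-3)\le0$. At $P$ it is less than $-\eta/b$, by (4). So $\xi_1^b<e^{(b-\eta)/3}$.

On $[s_1,s_2]$ we have $m\ge n_2>e^\Lambda$. By (2) and (3), $\psi\ge V-\sigma W\ge(1-e^{-\Lambda})V$. Also $\theta\le n/n_2$. Hence
$$\frac d{ds}\xi^b=\frac{ab}2\theta^\varepsilon(\theta-1)V\le-\frac{ab}{2(1-e^{-\Lambda})}\,\frac d{ds}K(n/n_2).$$
Since $\xi_2>1$, integration gives
$$K(R)\ge\frac2{ab}\big(1-e^{-\Lambda}\big)\big(1-e^{(b-\eta)/3}\big). \tag{17}$$

**Step 3: reduction to $\varepsilon>0.185$.** Put $k=\varepsilon/b$ and $a'=\frac a2W(\theta_e)\le1-0.9\varepsilon$. By (4), (8), (9) and Lemma 8, at $P$ we have
$$X=(a'e^{-\varepsilon\eta})^{3k},\qquad \gamma\delta\hat X\le E<X\Big[\tfrac{3a}2\big(1-\tfrac32\varepsilon\big)e^{-\varepsilon\eta}-\tfrac\delta{2\gamma}\Big]. \tag{18}$$
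With $J=\hat X/X$, the arithmetic–geometric mean inequality gives
$$a\big(1-\tfrac32\varepsilon\big)e^{-\varepsilon\eta}>\tfrac\delta3(2\gamma J+1/\gamma)\ge\delta J^{2/3}.$$
Take logarithms and divide by $k$, using
$$\frac\delta b=1-2k,\qquad \frac{a(1-\frac32\varepsilon)}b=1+k\,\frac{1+3\varepsilon}2,\qquad \log\frac{\hat\kappa}{a'}\ge\frac14+2\varepsilon.$$
The result is
$$\eta<\Gamma(\varepsilon):=\frac1a\Big(\frac1k\log\frac1{1-2k}-\frac52\varepsilon\Big). \tag{19}$$
The series $\Gamma=2+a^{-1}(2k-\frac\varepsilon2+\frac83k^2+\cdots)$ shows that $\Gamma$ is increasing.

For arguments above $1$, $K$ increases with $\varepsilon$. Evaluating at $\varepsilon=1/5$ gives $K(2)<0.34$, $K(3)<1.06$ and $K(5)<3.02$.

We now apply $\eta>\Lambda+\log R$, (17) and (19) three times. In each row, the first bound on $\eta$ uses the previous bound on $R$, initially $R>1$. The last two entries imply the hypothesis of the next row.

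| $\varepsilon\ge$ | $\Lambda>$ | $\eta>$ | $K(R)>$ | $R>$ | $\eta>$ | comparison |
|---|---|---|---|---|---|---|
| $0$ | 1.82 | 1.82 | 0.39 | 2 | 2.51 | $\Gamma(1/9)<2.43$ |
| $1/9$ | 2.56 | 3.25 | 1.7 | 3 | 3.65 | $\Gamma(1/6)<3.46$ |
| $1/6$ | 3.25 | 4.34 | 3.3 | 5 | 4.85 | $\Gamma(0.185)<4.69$ |

Thus $\varepsilon>0.185$ and $R>5$. Since $\Lambda(0.185)>3.588$, we get $\eta>5.19$.

**Step 4: the remaining range.** Now $k>0.415$ and $a'<0.816$. By (18),
$$X_0<0.24,\qquad \gamma\delta\hat X\le E_0<0.69\,e^{-0.415\eta}.$$
Integrate (8) over the three intervals, using $\theta<6$ and $X_2\le\hat X$:
$$E_3\le E_0+\frac\delta{2\gamma}\big(X_0+6^{6/5}\hat X\big)\le4.15\,E_0<2.87\,e^{-0.415\eta}<\tfrac13.$$

At a zero with $X\le1.4$,
$$E=X-3\varepsilon X^{1/(3\varepsilon)}\ge X-\tfrac35X^{5/3},$$
because $tX^{1/t}$ increases in $t$ for $t>\max(0,\log X)$. The right side is concave and exceeds $1/3$ at $X=0.6$ and at $X=1.4$. Since $E_2\le E_3$, we get $X_2>1.4$ and $X_3<0.6$. Then $X_3\le1.75E_3<5.03\,e^{-0.415\eta}$.

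Since $3-U\ge3(1-\theta)$,
$$\log\frac{n_2}{n_3}\ge\frac1\varepsilon\log\frac{X_2}{X_3}>5(0.415\eta-1.28).$$
With (15) and $R>5$ this gives $\eta<4.5$, contradicting $\eta>5.19$. ∎

## 8. Near the isothermal case

**Proposition 10.** There is $\varepsilon_0\in(0,1/5)$ such that the following holds for $0\le\varepsilon\le\varepsilon_0$ and every sonic $\alpha_*$ with $Z(\alpha_*)\ge1$.

1. $4/7<\theta_e<2$.
2. If $\theta_e<1$, then $I\le Z(\alpha_*)+1$ near $\alpha_*$.
3. If the arrival is slow, no nearby orbit is a fold.

*Proof.* All $O(\varepsilon)$ terms are uniform over orbits. At $\varepsilon=0$ we have $K=\theta-1-\log\theta$, $\Pi=2(\xi-1-\log\xi)$ and $\hat\xi=4/3$.

**Part 1.** Consider the first time after the first zero, possibly the endpoint, at which $\xi=1$. It exists by (4) and Lemma 1. We claim that $H<0.038$ there.

Suppose not, and follow the orbit backwards, so that $\xi$ increases. We have $K(3/4)=0.03768\ldots+O(\varepsilon)$. As long as $T>K(3/4)$ and $\xi\le5/4$, we have $\theta<3/4$, so (6) gives
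$$H\ge0.038+\tfrac14\log\xi-O(\varepsilon).$$
By concavity, $\frac14\log\xi\ge2(\xi-1-\log\xi)$ on $[1,5/4]$. So $T\ge0.038-O(\varepsilon)>K(3/4)$ persists up to $\xi=5/4$. There $H\ge0.0937-O(\varepsilon)$. This contradicts Lemma 8, since $\Pi(\hat\xi)<0.0914+O(\varepsilon)$.

Thus $H<0.038$ from that time on. Note that $T\ge0$ when $\theta\le1$ and $\sigma\le1$, and that $\Pi(4/5)>0.046-O(\varepsilon)$. So $\xi>4/5$ at all later states with $\theta\le1$.

If $\theta_e<1$, it follows that $T<0.038+O(\varepsilon)$ at the endpoint. For $\sigma=1$, $T$ decreases in $\theta\in(0,1)$, and equals $0.0392\ldots+O(\varepsilon)$ at $\theta=4/7$. So $\theta_e>4/7$.

If $\theta_e>1$, integrate from the last zero. Using $w<3-U$, and $\xi_e=1+O(\varepsilon)$ from (4), we get
$$\int_1^{\theta_e}\frac{(t-1)\,dt}{t(3-bt/a)}\le\log\tfrac54+O(\varepsilon).$$
The integral up to $2$ is $\frac13\log2+O(\varepsilon)$, and $2>(5/4)^3$. So $\theta_e<2$.

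**A trapping region.** Let $F=\sigma\theta(2-\theta)+\frac1{14}\sqrt\sigma\,\theta$ and
$$\mathcal T=\big\{0<\sigma\le1,\ \ 0<\theta\le2,\ \ F\ge\tfrac67,\ \ \tfrac{29}{30}\le\psi\le\tfrac54\big\}.$$
On $\mathcal T$ we have $14\theta^2-29\theta+12\le0$, so $\frac47\le\theta\le\frac32$. Hence $\sigma\theta(2-\theta)\ge\frac34$, and $\mathcal T$ is compact. With $t=\theta-1$,
$$|t|\frac{1-\sigma}\sigma\le\tfrac43|t|\big(\tfrac14-t^2\big)\le\frac1{9\sqrt3}<\frac1{15}.$$

For $\varepsilon=0$ we have, on $\mathcal T$,
$$\dot F=2\sigma\theta(\psi-1)+\tfrac1{14}\sqrt\sigma\,\theta>0,\qquad w\ge\tfrac14,$$
$$\frac{\psi_\tau}{\sigma}=\psi t\,\frac{1-\sigma}\sigma+2(\psi-1)(\psi+t-2).$$
At $\psi=\frac{29}{30}$ the last term is $\frac1{15}(\frac{31}{30}-t)$, so $\psi_\tau>0$ for either sign of $t$. At $\psi=\frac54$ the right side is less than $\frac1{12}-\frac18<0$.

By compactness, these strict signs persist for small $\varepsilon$. An orbit that enters $\mathcal T$ therefore stays there until it ends. It is not a fold, and since $w>0$ it has at most one more zero.

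For $\frac47<\theta\le\frac54$ we have $\psi_-=1+O(\varepsilon)$, so $(\theta,1,\psi_-)$ is interior to $\mathcal T$ relative to $\{\sigma\le1\}$.

**Part 2** now follows from Lemma 7.

**Part 3.** If $\theta_e\le5/4$, nearby orbits enter $\mathcal T$. Suppose $5/4\le\theta_e<2$. On $[5/4,2]$ we have $\lambda_-=2\theta-2\ge\frac12$ when $\varepsilon=0$, so $\lambda_->0$ for small $\varepsilon$.

While $(\theta,\sigma)$ stays near $(\theta_e,1)$, a small $\psi$-interval around the simple root $\psi_-$ is forward invariant by (12). On it, $\dot\sigma\ge c>0$ and $\dot\theta$ is bounded. Nearby orbits enter this interval with $1-\sigma$ arbitrarily small. They therefore end nearby, with $\psi$ bounded. ∎

## 9. Proof of (a) and (b)

By Lemma 6, $\alpha_i=\max\{\alpha:I(\alpha)\le i\}$ exists for each $i\ge1$, and its orbit is sonic. Write $Z_*=Z(\alpha_i)\le i$. All larger $\alpha$ have $I(\alpha)>i$. There are two cases.

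- If $\theta_e>1$, then $Z$ is even and locally constant. So $Z_*=i$, and slightly larger $\alpha$ give folds.
- If $\theta_e<1$, then $Z_*$ is odd. Propositions 9 and 10 give $Z_*\ge i-1$, and $Z_*=i$ when $\varepsilon\le\varepsilon_0$.

If $i$ is odd, only the second case is possible, and $Z_*=i$. The arrival is fast, so Proposition 5 proves **(a)**.

If $i$ is even and $\varepsilon\le\varepsilon_0$, only the first case is possible. By Proposition 10, $\theta_e<2$ and the arrival is fast. This proves the first half of **(b)**, with $\gamma_0=1+\varepsilon_0$.

### Large even indices

Let $\varepsilon_0\le\varepsilon<1/5$. All constants below are uniform in this range. We need three facts.

**(i) Behaviour near the slow root.** At $(\theta,\sigma,\psi)=(1,1,\psi_-(1))$, Lemma 3 gives $w>0$, $Q_\psi<0$ and $\lambda<0$. While $(\theta,\sigma)$ is near $(1,1)$, a fixed small interval around $\psi_-(1)$ is forward invariant. On it, $w\ge c$ and $|\dot\sigma|\le C$.

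So the following holds for all small $t>0$. We have $\lambda_-<0$ for $\theta\le1+t$. If an orbit passes close enough to $(\theta',1,\psi_-(\theta'))$ with $1-t<\theta'<1$, then $\theta$ increases until the orbit either exceeds $\theta=1+t$ or ends without a fold.

**(ii) A one-way level.** For small fixed $t$ there is $h>0$ with the following properties. Sonic states with $\theta\le1$ and $H<h$ have $\theta>1-t$. States with $\theta=1+t$, $\sigma\le1$ and $H<h$ satisfy
$$V<(1-\sigma)(3-U)+\sigma W. \tag{20}$$

The first property follows from (4) and $T\ge0$. For the second, note that $T=\frac{1-\sigma}2t^2+O(t^3)$. If $1-\sigma\ge\varepsilon$, this gives $H\ge ct^2$. If $1-\sigma\le\varepsilon$ and (20) fails, then $V\ge2/a$. So $\xi^b\ge(1+t)^\varepsilon$ and $\Pi\ge ct^2$. Since $X\le C(1+\Pi)$, again $H\ge c't^2$.

On an orbit, including its endpoint, $V\ge\sigma W$. So (20) gives $\sigma<1$ and $w>0$. Once $H<h$, an orbit can therefore cross $\theta=1+t$ only upwards, and cannot have a fold or sonic endpoint on that level.

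**(iii) Loss of $H$.** We have $H<h$ from the $j$-th zero on whenever $j\ge C/\delta$.

Indeed, suppose $H\ge h$ at an even-numbered zero. Since the previous zero, $\xi$ has crossed a fixed interval $[1,1+c]$ on which $\Pi\le h/2$. There $K(\theta)\ge T\ge c'$, so $1-\theta^\gamma\ge c''$. By (6), $H$ has dropped by at least a constant times $\delta$. Lemma 8 bounds $H$ at the first zero, which proves (iii).

Now let $i$ be even with $i-1\ge C/\delta$. Define
$$\mathcal A=\{Z>i\}\cup\{\text{folds with }Z=i\text{ and }\theta_e<1+t\}.$$
This set is open, contains all large $\alpha$, and is contained in $\{I>i\}$. Let $\alpha_*$ be the largest point outside it. Then $Z(\alpha_*)\le i$, and by Lemma 6 the orbit of $\alpha_*$ is not turning.

Suppose it is sonic with $\theta_e<1$. Proposition 9 gives $Z(\alpha_*)=i-1$, so $\theta_e>1-t$ by (ii) and (iii). Lemma 7, (i) and (ii) then show that no nearby $\alpha$ lies in $\mathcal A$, a contradiction.

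So the orbit is a fold, or is sonic with $\theta_e>1$. In both cases Lemma 6 gives $Z(\alpha_*)=i$. If $\theta_e\ge1+t$, then by (ii) this orbit and all nearby ones cross $\theta=1+t$ after exactly $i$ zeros and never return. Again no nearby $\alpha$ would lie in $\mathcal A$.

Hence $\theta_e<1+t$. Since $\alpha_*\notin\mathcal A$, the orbit is sonic. The arrival is fast because $\lambda_-<0$. Proposition 5 completes the proof of **(b)**, and with Lemma 1 gives the additional properties stated in the theorem. ∎

## 10. Proof of (c)

Suppose (c) fails. Then there is a sequence of Hunter profiles with even indices $i\ge2$ and $0<i\delta\to0$. In particular $\varepsilon\to1/5$.

Each is subsonic before $y_*$ and, by its decay, supersonic after it. By Lemmas 4 and 1 it has exactly $i$ zeros, all subsonic. Let $s_2$ be the last one. We will produce another.

**Step 1: $E\to0$ up to $s_2$.** In the subsonic region, the set $\{\psi\le0,\ \theta\le2\}$ is backward invariant. Indeed $w>0$ on it, and $\dot\psi>0$ where $\psi=0$. Since $\theta>2$ near the centre, $\psi>0$ at all subsonic points with $\theta\le2$.

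The function $\zeta=\sigma\theta^2$ satisfies $\dot\zeta=\zeta(2+\varepsilon\psi)$. At a subsonic point with $\zeta=1$, either $\theta\le2$ and $\psi>0$, or $\psi\ge-W/(\theta^2-1)\ge-2$. So $\zeta$ crosses $1$ only upwards. As $\zeta(s_2)<1$, we have $\zeta<1$ up to $s_2$. Hence $\sigma(\theta-1)^2<1$ there.

Since $E>0$, (8) gives $B>0$, so $V+\theta/\gamma<1/\varepsilon+1/2$. Thus $\theta$, $V$ and $X$ are uniformly bounded up to $s_2$. As $X$ is monotone between zeros, (8) gives $0<E\le Ci\delta\to0$ there.

**Step 2: the density is large.** At $s_2$ we have $\xi<1$, so $E\ge bX$ and $V(s_2)\to0$. At the previous zero $V>2$. Let $s'$ be the last time before $s_2$ with $V=1$. There $\theta<1$, $B\ge3/5$ and $X=(a\theta^\varepsilon/2)^{3\varepsilon/b}$. So $E\to0$ forces $\theta(s')\to0$, and
$$n(s')>\frac a{2\theta(s')}\to\infty.$$

Let $[s',s'']$ be the maximal interval on which $V\le1$ and $n\ge\sqrt{n(s')}$. It contains no sonic point, because $V<W$, so $s''<\log y_*$.

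On this interval $\psi>0$ as long as $U\le3$. This follows from Step 1 if $\theta\le2$, and from $n>N$ otherwise. Hence $U$ cannot reach $3$. By (2), $0<\psi\le V\le1$, and so $\dot U\ge U(2-U)$.

The interval splits into at most three consecutive parts:

- where $U\le\frac12$, we have $\dot V\le-\frac3{10}V$;
- the part where $\frac12\le U\le\frac32$ has bounded length;
- where $U\ge\frac32$, we have $\dot V\ge\frac12V$.

So $\int\psi\,ds\le\int V\,ds\le C$, and $n\ge n(s')/C'$ throughout. Consequently $V(s'')=1$ and $s''>s_2$.

**Step 3: another zero.** On $[s_2,s'']$ we have $1\le\theta<6$, and $X$ is monotone and bounded. So $E(s'')\to0$. Also $\sigma(s'')=a/(2n\theta)\to0$. By (8), the states at $s''$ converge to $(\theta,V,\sigma)=(24/5,1,0)$.

For $\gamma=6/5$, the solution through this point keeps $\sigma=0$ and $E=0$. It therefore satisfies
$$V=5-\tfrac56\theta,\qquad \dot\theta=\theta\big(\tfrac\theta3-2\big),$$
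and crosses $\theta=1$ transversally in finite time. By continuous dependence, the profiles in our sequence eventually have a zero after $s_2$. This contradiction proves (c). ∎

## References

1. P. Bizoń, D. Maison, A. Wasserman, *Self-similar solutions of semilinear wave equations with a focusing nonlinearity*, Nonlinearity 20 (2007).
2. S. Chandrasekhar, *An Introduction to the Study of Stellar Structure*, University of Chicago Press, 1939, Chapter IV.
3. Y. Guo, M. Hadžić, J. Jang, *Larson–Penston self-similar gravitational collapse*, Comm. Math. Phys. 386 (2021); arXiv:2011.01013.
4. Y. Guo, M. Hadžić, J. Jang, M. Schrecker, *Gravitational collapse for polytropic gaseous stars: self-similar solutions*, Arch. Ration. Mech. Anal. 246 (2022); arXiv:2107.12056.
5. Y. Guo, M. Hadžić, J. Jang, M. Schrecker, *Nonlinear stability of the Larson–Penston collapse*, arXiv:2509.12435.
6. C. Hunter, *The collapse of unstable isothermal spheres*, Astrophys. J. 218 (1977).
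7. D. D. Joseph, T. S. Lundgren, *Quasilinear Dirichlet problems driven by positive sources*, Arch. Ration. Mech. Anal. 49 (1973).
8. H. Maeda, T. Harada, *Critical phenomena in Newtonian gravity*, Phys. Rev. D 64 (2001); arXiv:gr-qc/0109095.
9. E. Sandine, *Hunter self-similar implosion profiles for the gravitational Euler–Poisson system*, arXiv:2310.18870.
10. E. Sandine, *Hunter-type implosion profiles for energy-supercritical polytropic equations of state*, arXiv:2508.05817.
11. L. I. Sedov, *Similarity and Dimensional Methods in Mechanics*, Academic Press, 1959.
12. A. Whitworth, D. Summers, *Self-similar condensation of spherically symmetric self-gravitating isothermal gas clouds*, Mon. Not. R. Astron. Soc. 214 (1985).
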